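# A short proof of uniform-in-time propagation of chaos for FitzHugh–Nagumo networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombani and Le Bris proved that a mean-field network of stochastic FitzHugh–Nagumo neurons with weak Lipschitz interaction propagates chaos uniformly in time, even when the noise acts on only one of the two variables. We prove their theorem from two elementary inequalities for the drift, a variance bound, and one Itô computation. Both noise regimes are treated together, and all constants are explicit. The initial law needs only a second moment instead of an exponential moment, and the admissible interaction strength does not depend on that law.

## 1. Introduction

### The model

Fix $\alpha,\beta\in\mathbb R$ and $\gamma,\sigma_X,\sigma_C\ge0$. For $z=(x,c)\in\mathbb R^2$ put
$$b(z)=(x-x^3-c-\alpha,\ \gamma x-c+\beta),\qquad \Sigma=\operatorname{diag}(\sigma_X,\sigma_C).$$
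As in [3], at least one variable is noisy:
$$\sigma:=\max(\sigma_X,\sigma_C)>0 .$$
Section 5 shows that this assumption cannot be dropped.

Let $K=(K_X,K_C):\mathbb R^2\to\mathbb R^2$ be Lipschitz. The network and its McKean–Vlasov limit are
$$dZ^i_t=b(Z^i_t)\,dt+\frac1N\sum_{j=1}^NK(Z^i_t-Z^j_t)\,dt+\Sigma\,dB^i_t,\qquad 1\le i\le N,\tag{1}$$
$$d\bar Z_t=b(\bar Z_t)\,dt+K*\bar\mu_t(\bar Z_t)\,dt+\Sigma\,dB_t,\qquad \bar\mu_t=\operatorname{Law}(\bar Z_t).\tag{2}$$
The $B^i$ are independent planar Brownian motions, the $Z_0^i$ are independent with law $\mu_0$, and $\bar\mu_0=\mu_0$. Let $\mu^{k,N}_t$ be the law of $(Z^1_t,\dots,Z^k_t)$.

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm. As in [3], the Wasserstein distance $\mathcal W_1$ is taken with respect to $|\cdot|_1$ on $\mathbb R^{2k}$, and $\mathcal W_2$ with respect to $|\cdot|$.

### Previous results

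Propagation of chaos on bounded time intervals for such networks goes back to [1, 2]. The uniform-in-time result is the main theorem of [3].

**Theorem A (Colombani–Le Bris).** *Let $\tilde a,\mathcal C>0$. There is an explicit $c^K>0$ with the following property. Suppose that $K(0)=0$ and that $K_X,K_C$ have Lipschitz constants $L_X,L_C<c^K$ with respect to $|\cdot|_1$. Then there are explicit $B_1,B_2$ such that, for every $\mu_0$ with $\int e^{\tilde a|z|_1}\mu_0(dz)\le\mathcal C$, all $t\ge0$ and all $1\le k\le N$,*
$$\mathcal W_1(\mu_t^{k,N},\bar\mu_t^{\otimes k})\le B_1\frac{k}{\sqrt N},\qquad \mathcal W_2^2(\mu_t^{k,N},\bar\mu_t^{\otimes k})\le B_2\frac{k}{\sqrt N}.$$

To our knowledge, the proof in [3] is the only one available. The general results of Durmus, Eberle, Guillin and Zimmer [5] and of Huang [9] require non-degenerate noise. Schuh [15] allows degenerate noise, but treats Langevin dynamics with globally Lipschitz forces.

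### The result

Put $\operatorname{Var}(\mu_0)=\mathbb E|\bar Z_0-\mathbb E\bar Z_0|^2$ and
$$\Lambda=6+2\gamma,\qquad M=\Lambda^3\exp\Big(\frac{\Lambda^6}{2}+\frac{\Lambda^{11}}{4\sigma^2}\Big),\qquad V=2\operatorname{Var}(\mu_0)+8\sigma^2+\Lambda^6 .$$

**Theorem 1.** *Let $\mu_0$ have a finite second moment. Suppose that $|K(z)-K(z')|\le L|z-z'|$ for all $z,z'$, where $0<L\le 1/(4\Lambda M)$. Then for all $t\ge0$ and $1\le k\le N$,*
$$\max\Big\{\mathcal W_1(\mu_t^{k,N},\bar\mu_t^{\otimes k}),\ \mathcal W_2^2(\mu_t^{k,N},\bar\mu_t^{\otimes k})\Big\}\le 4\Lambda M^2LV\,\frac{k}{\sqrt N}\le MV\frac{k}{\sqrt N}.$$

Theorem 1 contains Theorem A. Under the hypotheses of Theorem A, we have $|K(z)-K(z')|\le2\max(L_X,L_C)|z-z'|$. Moreover $\operatorname{Var}(\mu_0)\le2\mathcal C/\tilde a^2$, because $s^2\le2e^s$ for $s\ge0$. So one may take
$$c^K=\frac1{8\Lambda M},\qquad B_1=B_2=M\Big(\frac{4\mathcal C}{\tilde a^2}+8\sigma^2+\Lambda^6\Big).$$
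This threshold depends only on $\gamma$ and $\sigma$. Like the one in [3], it is extremely small. We chose the constants to be easy to check and claim no numerical improvement.

### What is new

The proof in [3] follows Guillin, Le Bris and Monmarché [8]. It multiplies a concave function of the distance between two coupled neurons by a weight built from an exponential Lyapunov function and its empirical averages. The weight creates cross-variation terms and further interaction terms, each with its own estimate. The main term is then treated in three regions of space, under a system of constraints on the parameters. The case $\sigma_X=0$ is outlined separately.

Two observations remove this machinery.

1. **No weight is needed.** The cubic term, which is discarded in the distance estimates of [3], already brings distant neurons together. We can therefore use a cost $f(r(w))+|w|^2$ that depends only on the difference $w$ of two neurons. Here $r$ is a norm and $f$ is a Gaussian integral. This cost controls $\mathcal W_1$ and $\mathcal W_2^2$ at once.
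2. **No division into regions is needed.** We reflect only a fraction of the noise, matched to the one expanding term in the drift of $r$. The Itô correction then cancels that term in the whole plane, up to an error of order $N^{-1/2}$.

Several ingredients are borrowed. The comparison with independent copies of (2) follows Sznitman [16]. Reflection coupling is due to Lindvall and Rogers [10]. Its mixture with synchronous coupling and its use with concave costs follow [6, 5]. Reflection intensities that vary with the distance also appear in [17, 13]. Our norms $r$ are those of [3] with fixed weights, and go back to [18, 7]. Schuh [15] avoids Lyapunov weights by gluing two norms, and Luo and Wang [12] use costs that are convex at infinity.

### Standard facts

Besides basic Itô calculus, we use only two well-posedness results.

* Consider an SDE whose coefficients are locally Lipschitz in space, locally uniformly in time. Suppose that its diffusion coefficient is bounded and that its drift satisfies $\langle\zeta,F(t,\zeta)\rangle\le C_T(1+|\zeta|^2)$ for $t\le T$. For square-integrable initial data it has a unique global strong solution, with locally bounded second moment [11, Theorem 3.1.1].
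* Consider a McKean–Vlasov SDE with constant diffusion. Suppose that its drift is one-sided Lipschitz and locally Lipschitz with polynomial growth in space, and $\mathcal W_2$-Lipschitz in the measure. For square-integrable initial data it has a unique solution with locally bounded second moment [4, Theorem 3.3].

These results apply to all the equations below, since $K$ is Lipschitz and $\langle z-z',b(z)-b(z')\rangle\le(2+\gamma)|z-z'|^2$. No estimate from [3] is used.

## 2. Two inequalities for the drift

Let $\mathbf n$ be a coordinate vector in whose direction the noise has intensity $\sigma$, and let $\mathbf n'$ be the other coordinate vector. Define linear forms $p,y$ of $w=(u,v)\in\mathbb R^2$ as follows.

| case | $\mathbf n$ | $p(w)$ | $y(w)$ |
|---|---|---|---|
| $\sigma_X\ge\sigma_C$ | $(1,0)$ | $u$ | $2v$ |
| $\sigma_X<\sigma_C$ | $(0,1)$ | $v-2u$ | $(3+2\gamma)u$ |

Put $r(w)=|p(w)|+|y(w)|$. In both cases
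$$p(\mathbf n)=1,\qquad y(\mathbf n)=0,\qquad |w|\le|w|_1\le r(w)\le\Lambda|w|.\tag{3}$$
In the second case the inequalities follow from $|u|+|v|\le3|u|+|p|\le r\le(5+2\gamma)|u|+|v|$.

We omit the argument of $p,y,r$ when it is $w$, and we set $\operatorname{sgn}0=0$. After the next lemma, the two cases are not distinguished again.

**Lemma 2.** *Let $z,z'\in\mathbb R^2$, $w=z-z'$ and $h=b(z)-b(z')$. Then*
$$\operatorname{sgn}(p)\,p(h)+\operatorname{sgn}(y)\,y(h)\le\Lambda|p|-\tfrac12r,\tag{4}$$
$$2\langle w,h\rangle\le-|w|^2+\tfrac14\Lambda^3|w|.\tag{5}$$

*Proof.* Write $z=(x,c)$, $z'=(x',c')$ and $w=(u,v)$. Then
$$h=\big((1-q)u-v,\ \gamma u-v\big),\qquad q=x^2+xx'+x'^2=\tfrac14u^2+\tfrac34(x+x')^2\ge\tfrac14u^2 .$$

In the first case of the table,
$$p(h)=(1-q)p-\tfrac12y,\qquad y(h)=2\gamma p-y .$$
In the second case,
$$p(h)=p+(\gamma+2q)u,\qquad y(h)=-(3+2\gamma)p-(1+q)y,$$
and $(\gamma+2q)|u|\le(\frac12+q)|y|$. In either case the left side of (4) is at most $(4+2\gamma)|p|-\frac12|y|$, which is at most $\Lambda|p|-\frac12r$.

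For (5), use $q\ge u^2/4$ and $2(\gamma-1)uv\le(\gamma-1)^2u^2+v^2$:
$$2\langle w,h\rangle=2(1-q)u^2+2(\gamma-1)uv-2v^2\le-|w|^2+\big(3+(\gamma-1)^2\big)u^2-\tfrac12u^4 .$$
Since $3+(\gamma-1)^2\le\Lambda^2/4$, the last two terms have negative sum if $|u|\ge\Lambda$, and sum at most $\frac14\Lambda^3|u|$ otherwise. ∎

## 3. The sampling error

From now on we assume the hypotheses of Theorem 1. In particular $L\le1/32$. Put
$$\eta=L\sqrt{V/N}>0 .$$

**Lemma 3.** *Let $t\ge0$, and let $Y^1,\dots,Y^N$ be independent with law $\bar\mu_t$. Then*
$$\mathbb E\,\Big|\frac1N\sum_{j=1}^NK(Y^1-Y^j)-K*\bar\mu_t(Y^1)\Big|^2\le\eta^2 .$$

*Proof.* Let $D_t$ be the difference of two independent solutions of (2). The map $K*\bar\mu_t$ is $L$-Lipschitz. By Itô's formula and (5), the drift of $|D_t|^2$ is at most
$$-|D_t|^2+\tfrac14\Lambda^3|D_t|+2L|D_t|^2+4\sigma^2\le-\tfrac12|D_t|^2+\tfrac1{16}\Lambda^6+4\sigma^2 .$$
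Since $\mathbb E|D_0|^2=2\operatorname{Var}(\mu_0)$, it follows that $\mathbb E|D_t|^2\le V$ for all $t$.

Now let $\xi_j=K(Y^1-Y^j)-K*\bar\mu_t(Y^1)$. For $j\ge2$ we have $\mathbb E[\xi_j\mid Y^1,\dots,Y^{j-1}]=0$, so $\xi_1,\dots,\xi_N$ are orthogonal in $L^2$. For every $j$, including $j=1$,
$$|\xi_j|\le L\int|Y^j-z|\,\bar\mu_t(dz),\qquad\text{so}\qquad \mathbb E|\xi_j|^2\le L^2\,\mathbb E|D_t|^2\le L^2V .$$
Hence $\mathbb E|N^{-1}\sum_j\xi_j|^2\le L^2V/N$. ∎

## 4. Proof of Theorem 1

### Step 1. The cost

Define
$$\Psi(w)=f(r(w))+|w|^2,\qquad f(s)=M\int_0^s\exp\Big(-\frac{\Lambda\tau}{2}-\frac{\Lambda\tau^2}{4\sigma^2}\Big)d\tau .$$
On $[0,\infty)$ the function $f$ is increasing and concave, and
$$f(0)=0,\qquad f'(0)=M,\qquad f'(\Lambda^5)=\Lambda^3,\qquad 2\sigma^2f''(s)=-\Lambda(s+\sigma^2)f'(s).\tag{6}$$
Consequently, for every $w$,
$$\Lambda^3r\le rf'(r)+|w|^2\le\Psi(w)\le Mr+|w|^2.\tag{7}$$
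The last two inequalities follow from concavity. For the first, $f'(r)\ge\Lambda^3$ if $r\le\Lambda^5$, while $|w|^2\ge r^2/\Lambda^2\ge\Lambda^3r$ if $r\ge\Lambda^5$.

### Step 2. The coupling

The fraction of the noise that we reflect is
$$\theta(w)=\frac{p^2}{(|p|+\eta)(r+\sigma^2)}\in[0,1).$$
The functions $\sqrt\theta$ and $\sqrt{1-\theta}$ are locally Lipschitz, which is the only reason for inserting $\eta$. Directly from the definition,
$$\sigma^2\theta\le|p|,\qquad (r+\sigma^2)\,\theta\ge|p|-\eta.\tag{8}$$

Take $3N$ independent real Brownian motions $R^i,S^i,U^i$, independent of the initial data. Starting from $\bar Z^i_0=Z^i_0$, solve
$$\begin{aligned}
dZ^i_t&=b(Z^i_t)\,dt+\frac1N\sum_{j=1}^NK(Z^i_t-Z^j_t)\,dt+\Sigma\,dB^{i,+}_t,\\
d\bar Z^i_t&=b(\bar Z^i_t)\,dt+K*\bar\mu_t(\bar Z^i_t)\,dt+\Sigma\,dB^{i,-}_t .
\end{aligned}$$
Here $\bar\mu_t$ is the fixed flow given by (2), $w^i_t=Z^i_t-\bar Z^i_t$, and
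$$dB^{i,\pm}_t=\mathbf n\Big(\pm\sqrt{\theta(w^i_t)}\,dR^i_t+\sqrt{1-\theta(w^i_t)}\,dS^i_t\Big)+\mathbf n'\,dU^i_t .$$
This SDE in $\mathbb R^{4N}$ has a unique strong solution, by the first standard fact.

By Lévy's characterization [14, Chapter IV], each of the families $(B^{i,+})_i$ and $(B^{i,-})_i$ is a standard Brownian motion in $\mathbb R^{2N}$, independent of the initial data. By uniqueness, $(Z^i)_i$ has the law of the network (1), and the $\bar Z^i$ are independent solutions of (2). By uniqueness and symmetry, the pairs $(Z^i,\bar Z^i)$ are exchangeable.

Write $w=w^1$ and suppress the time index. Then
$$dw=(h+g)\,dt+2\sigma\sqrt\theta\;\mathbf n\,dR^1,\tag{9}$$
where
$$h=b(Z^1)-b(\bar Z^1),\qquad g=\frac1N\sum_{j=1}^NK(Z^1-Z^j)-K*\bar\mu_t(\bar Z^1).$$
Replacing every $Z^j$ by $\bar Z^j$ changes $g$ by at most $L|w^1|+\frac LN\sum_j|w^j|$. Exchangeability, Minkowski's inequality and Lemma 3 therefore give
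$$\|g\|_{L^m}\le2L\|w\|_{L^m}+\eta,\qquad m=1,2.\tag{10}$$

### Step 3. Itô's formula

By (3) and (9), the process $y=y(w)$ is absolutely continuous. The process $p=p(w)$ satisfies $d\langle p\rangle=4\sigma^2\theta\,dt\le4|p|\,dt$, by (8). Hence
$$d|y|=\operatorname{sgn}(y)\,dy,\qquad d|p|=\operatorname{sgn}(p)\,dp,$$
with no local time term. To see this, apply Itô's formula to $\phi_\varepsilon(s)=\sqrt{s^2+\varepsilon^2}$ and let $\varepsilon\to0$. We have $\phi_\varepsilon'(s)\to\operatorname{sgn}s$ and $|s|\phi_\varepsilon''(s)\to0$ for every $s$. Both expressions are bounded by $1$ in absolute value, so dominated convergence applies.

Thus $d\langle r\rangle=4\sigma^2\theta\,dt$, since $\theta=0$ when $p=0$. By (3) and (4), the drift of $r$ is at most $\Lambda|p|-\frac12r+\Lambda|g|$. By (6) and (8), the drift of $f(r)$ is then at most
$$\begin{aligned}
f'(r)\Big(\Lambda|p|-\tfrac12r+\Lambda|g|\Big)+2\sigma^2\theta f''(r)
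&=f'(r)\Big(\Lambda\big[\,|p|-(r+\sigma^2)\theta\,\big]-\tfrac12r+\Lambda|g|\Big)\\
&\le-\tfrac12rf'(r)+\Lambda M(\eta+|g|).
\end{aligned}$$
By (3), (5) and (8), the drift of $|w|^2$ is
$$2\langle w,h+g\rangle+4\sigma^2\theta\le-|w|^2+\big(\tfrac14\Lambda^3+4\big)r+2|w||g| .$$

We add these two bounds. By (7) and $\Lambda\ge6$,
$$\tfrac12\big(rf'(r)+|w|^2\big)\ge\tfrac12\Lambda^3r\ge\big(\tfrac14\Lambda^3+5\big)r .$$
So the drift of $\Psi(w)$ is at most
$$A:=-r-\tfrac12|w|^2+\Lambda M(\eta+|g|)+2|w||g| .\tag{11}$$
The stochastic integral in $d\Psi(w)$ has integrand bounded by $2\sigma(M+2|w|)$, so it is a true martingale.

### Step 4. Conclusion

By (10), together with $2\Lambda ML\le\frac12$ and $4L\le\frac18$,
$$\Lambda M\,\mathbb E|g|\le\tfrac12\mathbb E r+\Lambda M\eta,$$
$$2\,\mathbb E\big[|w||g|\big]\le4L\|w\|_{L^2}^2+2\eta\|w\|_{L^2}\le\tfrac14\mathbb E|w|^2+8\eta^2 .$$
Insert these bounds in (11) and use the upper bound in (7):
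$$\mathbb EA\le-\tfrac12\mathbb Er-\tfrac14\mathbb E|w|^2+2\Lambda M\eta+8\eta^2\le-\frac1{2M}\,\mathbb E\Psi(w)+2\Lambda M\eta+8\eta^2 .$$
Apply the product rule to $e^{t/(2M)}\Psi(w_t)$ and take expectations. Since $w_0=0$, for all $t\ge0$ we get
$$\mathbb E\Psi(w_t)\le4\Lambda M^2\eta+16M\eta^2\le\frac{4\Lambda M^2LV}{\sqrt N}.$$
The last step uses $\eta=L\sqrt{V/N}$, $\sqrt V\le V/2$ and $8L\le\Lambda M$.

The vectors $(Z^i_t)_{i\le k}$ and $(\bar Z^i_t)_{i\le k}$ form a coupling of $\mu^{k,N}_t$ and $\bar\mu_t^{\otimes k}$. By (3) and (7), $\Psi(w)$ dominates both $|w|_1$ and $|w|^2$. Therefore both $\mathcal W_1$ and $\mathcal W_2^2$ are at most
$$\sum_{i=1}^k\mathbb E\Psi(w^i_t)=k\,\mathbb E\Psi(w_t)\le4\Lambda M^2LV\frac k{\sqrt N}.\qquad∎$$

## 5. Some noise is necessary

This section is not part of the proof. It shows that the conclusions of Theorems A and 1 can fail when $\sigma_X=\sigma_C=0$, however weak the interaction.

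Take $\gamma=\frac12$, $\alpha=-\beta$ and $K(x,c)=(\kappa|x|,0)$, with any $\kappa>0$. For $0<\varepsilon<1$ let
$$\mu_0=(1-\varepsilon)\delta_{(0,\beta)}+\varepsilon\delta_{(1,\beta)} .$$
With probability $(1-\varepsilon)^N$, all neurons of the network start at the equilibrium $(0,\beta)$ and stay there.

In (2), the trajectory $(x_t,c_t)$ issued from $(0,\beta)$ satisfies
$$\dot x_0=\kappa\varepsilon>0,\qquad \dot x_t\ge x_t-x_t^3-(c_t-\beta),\qquad c_t-\beta=\tfrac12\int_0^te^{s-t}x_s\,ds .$$
As long as $x$ has been increasing and $x_t\le\frac12$, we have $c_t-\beta\le x_t/2$, and hence $\dot x_t\ge x_t/4$. So $x$ keeps increasing and reaches $\frac12$ at some finite time $t$. At that time
$$\mathcal W_1(\mu^{1,N}_t,\bar\mu_t)\ge\tfrac12\big((1-\varepsilon)^N-\varepsilon\big).$$
For each fixed $N$, the right side tends to $\frac12$ as $\varepsilon\to0$, although all these initial laws have the same compact support.
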